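\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\large \bf Exact magnetic moment operator of non-Dirac particles and the accuracy of the Bargmann--Michel--Telegdi formula}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5 cm}

\begin{footnotesize}
The wave equation of a charged particle with arbitrary rest spin in a homogeneous magnetic field is reduced, without approximation, to the free equation supplemented by an explicit magnetic moment operator. Non-minimal interactions are included. For rest spin 1/2, in parity-conserving finite-component theories and in a class of infinite-component ones, the Landau levels are shown to be governed by one analytic function of two variables, whose Taylor coefficients obey no universal restrictions. It follows that the proportionality of the magnetic moment and spin tensors is violated at most at first order in the field, at all times. The Bargmann--Michel--Telegdi frequency receives a relative correction only at second order in the rest-frame field, uniformly in the energy. This order cannot be improved.
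\end{footnotesize}

\vspace{0.5 cm}

\begin{small}

\begin{center}
{\large \bf 1. Introduction}
\end{center}

The ratio of the proton form factors $G_E/G_M$ obtained from the polarization of recoil protons \cite{pol} differs from the one obtained from unpolarized cross sections \cite{unpol}. In the polarization experiments the proton passes through a magnet before it is analyzed, and its spin rotation is calculated from the Bargmann--Michel--Telegdi (BMT) formula \cite{bmt}.

Slad \cite{slad,slad09} has asked whether this step is justified if the proton is described by a general Gelfand--Yaglom equation \cite{gy} instead of the Dirac one. For rest spin 1/2 and minimal interaction, he found in Ref.~\cite{slad} a tensor operator whose mean value reproduces the magnetic form factor at zero momentum transfer. In general it is not a multiple of the spin operator. The non-minimal part of the moment was left undetermined. The accuracy with which the mean moment stays proportional to the mean spin in an external field was posed there as a possibly intractable problem, and the BMT formula was called into question.

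Other work bearing on this problem is of two kinds. First, particular equations have been solved exactly in a homogeneous magnetic field. These include the Dirac--Pauli equation \cite{tbz}, equations with two masses or with a polarizability, treated by projection onto the eigenspaces of the spin component along the field \cite{minsk}, and higher-spin models \cite{siahaan}. Second, there are expansions truncated at low order. The BMT formula is the semiclassical limit of the Dirac and Dirac--Pauli equations \cite{semi}. The Foldy--Wouthuysen method for any spin gives the terms of zeroth and first order in $\hbar$ \cite{silenko}. A recent effective theory of composite particles with spins 3/2 and 2 gives the low Landau levels to first order in the field \cite{benakli}. We know of no result that covers a general equation to all orders in the field, or that bounds the deviation from the BMT formula for such an equation.

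In the present work we obtain both. Section 2 gives a magnetic moment operator that accounts for the field exactly, for any rest spin and with a non-minimal interaction. Section 3 derives the gyromagnetic constant from it and recovers the value found in Ref.~\cite{slad}. Sections 4 and 5 determine which energy spectra are possible for rest spin 1/2. Section 6 solves the problem of Ref.~\cite{slad} for a homogeneous magnetic field.

Several tools are borrowed. The oscillator description of the transverse motion is that of Ref.~\cite{jl}. The reduction to a finite matrix is the standard bordering, or Grushin, method \cite{sz}. Auxiliary fields were used to produce an anomalous moment from a minimal interaction by Petras \cite{petras}. The form of the law in Section 4 has an antecedent in Ritus's description of the electron mass operator in a constant field by a few commuting invariants \cite{ritus}.

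\begin{center}
{\large \bf 2. Exact magnetic moment operator in a homogeneous magnetic field}
\end{center}

We set $\hbar=c=1$ and $g^{\nu\rho}={\rm diag}(1,-1,-1,-1)$. The infinitesimal operators of the Lorentz group are $I^{\nu\rho}$, and we write $L^{\nu\rho}=iI^{\nu\rho}$, $S_3=L^{12}$, $K_j=I^{0j}$. The relation
\begin{equation}
[I^{\nu\rho},\Gamma^{\sigma}]=-g^{\nu\sigma}\Gamma^{\rho}+g^{\rho\sigma}\Gamma^{\nu}
\label{comm}
\end{equation}
applies to every index of every tensor operator. A field with charge $q\neq0$ obeys the equation
\begin{equation}
\left(\Gamma^{\nu}\Pi_{\nu}-R-\frac{q}{2}F_{\nu\rho}\Lambda^{\nu\rho}\right)\Psi=0,
\qquad \Pi_\nu=i\partial_\nu-qA_\nu .
\label{eq}
\end{equation}
Here $R$ is a scalar operator, $\Gamma^\nu$ is a polar vector operator, and $\Lambda^{\nu\rho}$ transforms like $L^{\nu\rho}$, also under the spatial reflection $P$. In finite-component theories, non-minimal terms with any finite number of derivatives can be brought to this form (Section 5).

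Let the theory satisfy the following conditions.

(1) The representation space is a direct sum of finite-dimensional subspaces ${\cal L}_l$, $l=0,1,\ldots$, invariant under the orthochronous Lorentz group. They are mutually orthogonal with respect to a nondegenerate invariant Hermitian form $(\,\cdot\,,\,\cdot\,)$, for which $\Gamma^\nu$, $R$ and $\Lambda^{\nu\rho}$ are Hermitian. The operator $R$ preserves each ${\cal L}_l$, while $\Gamma^\nu$ and $\Lambda^{\nu\rho}$ couple ${\cal L}_l$ only to ${\cal L}_l$ and ${\cal L}_{l\pm1}$.

(2) There is a Hilbert norm in which the ${\cal L}_l$ are orthogonal, the rotations and $P$ are unitary, and the form is bounded. On ${\cal L}_l$ the norms of $L^{\nu\rho}$ are $O(l+1)$, and those of $\Gamma^\nu$ and $\Lambda^{\nu\rho}$ grow at most as a power of $l$. For large $l$ the operator $R$ is invertible on ${\cal L}_l$, and the norm of its inverse decreases faster than any power of $l$. We denote the Hilbert space by ${\cal H}$.

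(3) For some $M>0$, the solutions $\chi\in{\cal H}$ of $(M\Gamma^0-R)\chi=0$ form a space $V$ that is irreducible under rotations, with spin $s>0$, and $(\chi,\Gamma^0\chi)\neq0$ for nonzero $\chi\in V$.

Condition (2) imposes nothing on a finite-component theory. Conditions (1) and (2) also hold for the infinite-component theories proposed for nucleons in Ref.~\cite{spectra} when the parameter $z$ of that paper satisfies $|z|>2$. There the eigenvalues of $R$ grow exponentially and the matrix elements of $\Gamma^\nu$ are bounded by a power. Condition (3) says that the particle is not degenerate in mass with another one and has nonzero norm.

We need one consequence of condition (2). Let ${\cal F}$ be the set of vectors whose components in ${\cal L}_l$ obey $\|\varphi_l\|=O((l!)^{-\kappa})$ for every $\kappa$. It is preserved by $\Gamma^\nu$, $\Lambda^{\nu\rho}$ and $L^{\nu\rho}$. It is also preserved by all complex Lorentz transformations, since their norms on ${\cal L}_l$ grow at most exponentially. Let $D$ equal $R^{-1}$ for large $l$ and the identity on the remaining ${\cal L}_l$. All wave operators below have the form $A=-R+T$, where $T$ couples only equal or neighbouring $l$ and has power growth. Hence $DA+1$ is a compact operator. Moreover,
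\begin{equation}
\varphi\in{\cal H},\quad A\varphi\in{\cal F}\quad\Longrightarrow\quad\varphi\in{\cal F}.
\label{decay}
\end{equation}
Indeed, for $t_l=\sup_{j\geq l}\|\varphi_j\|$ and large $l$, the equation gives $t_l\leq\alpha_lt_{l-1}+r_l$. Here $\alpha_l$ decreases faster than any power of $l$, and $r_l$ faster than any power of $l!$. For $\tau_l=(l!)^\kappa t_l$ we get $\tau_l\leq\tau_{l-1}/2+{\rm const}$ at large $l$, so $\tau_l$ is bounded. The bounds are uniform when the parameters of $A$ vary over a compact set. In particular, $V\subset{\cal F}$.

Now let the field be a homogeneous magnetic one, with the third axis directed so that $b=qB>0$. Put $\Pi_\pm=\Pi^1\pm i\Pi^2$ and $\Gamma^\pm=\Gamma^1\pm i\Gamma^2$. Then $[\Pi_+,\Pi_-]=2b$ and $[S_3,\Gamma^\pm]=\pm\Gamma^\pm$. For a state with energy $E$ and longitudinal momentum $p_z$, Eq.~(\ref{eq}) reads
\begin{equation}
\left[E\Gamma^0-p_z\Gamma^3-\tfrac12(\Gamma^+\Pi_-+\Gamma^-\Pi_+)-R+b\Lambda^{12}\right]\Psi=0 .
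\label{landau}
\end{equation}
The operator $\Pi_-$ raises the oscillator number $n$, so $N=n+1/2-S_3$ is conserved. We fix $N>0$, omit the state of the orbit centre, which does not enter Eq.~(\ref{landau}), and put
\begin{equation}
k=\sqrt{2bN},\qquad p^\nu=(E,k,0,p_z).
\end{equation}

Let us show that the problem reduces exactly to the matrix equation
\begin{equation}
A_\pm\varphi\equiv\left(\Gamma^\nu p_\nu-R-\tfrac12F_{\nu\rho}\hat\mu_\pm^{\nu\rho}\right)\varphi=0,
\label{Apm}
\end{equation}
with the magnetic moment operator
\begin{equation}
\hat\mu_\pm^{\nu\rho}=q\left[\Lambda^{\nu\rho}-\frac{\{\Gamma^\sigma\xi_\sigma,\,L^{\nu\rho}\}}{2\,\xi^\sigma p_\sigma}\right],
\qquad \xi^\sigma=(0,1,\pm i,0).
\label{mu}
\end{equation}
The braces denote the anticommutator, and $\xi$ is a null eigenvector of the field tensor. More precisely, every null vector of $A_+$ generates a solution of Eq.~(\ref{landau}), and the normalizable solutions of Eq.~(\ref{landau}) with given $N$ are mapped injectively into the null vectors of $A_-$.

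Since $F_{12}=-B$ and $\{\Gamma^\pm,S_3\}=\Gamma^\pm(2S_3\pm1)$, we have
\begin{equation}
A_\pm=\Gamma^\nu p_\nu-R+b\Lambda^{12}-\frac{b}{2k}\Gamma^\pm(2S_3\pm1).
\label{Aexpl}
\end{equation}
Instead of the normalized oscillator states $|n\rangle$, take $e_n=N^{n/2}|n\rangle/\sqrt{n!}$, with $e_n=0$ for $n<0$. For all integers $n$,
\begin{equation}
\Pi_+e_n=k\,e_{n-1},\qquad \Pi_-e_n=\frac{2b(n+1)}{k}\,e_{n+1}.
\label{ladder}
\end{equation}
Decompose $\varphi$ into the components $\varphi^{\lambda}$ with $S_3=\lambda$, and set
\begin{equation}
\Psi=\sum_\lambda\varphi^\lambda\otimes e_{N-1/2+\lambda}.
\label{ansatz}
\end{equation}
For $n=N-1/2+\lambda$ the second coefficient in (\ref{ladder}) equals $k+b(2\lambda+1)/k$. Thus the operator in (\ref{landau}) acts on the vector (\ref{ansatz}) by replacing $\varphi$ with $A_+\varphi$. The vector (\ref{ansatz}) is normalizable because $\|e_n\|^2\leq e^N$. This proves the first assertion.

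For the second, expand a normalizable solution as in (\ref{ansatz}), but in the states $e'_n=e_n/\|e_n\|^2$, and complete it with zero components for $n<0$. The resulting vector $\varphi'$ lies in ${\cal H}$. Now $\Pi_-e'_n=k\,e'_{n+1}$ and $\Pi_+e'_n=[k+b(2\lambda-1)/k]\,e'_{n-1}$. The last coefficient vanishes at $n=0$, so Eq.~(\ref{landau}) becomes $A_-\varphi'=0$, including the components with $n<0$.

The operator (\ref{mu}) is the anomalous part of the moment. The part corresponding to $g=2$ is contained in $k^2$, which is the eigenvalue of ${\bf\Pi}_\perp^2-2bS_3$. For the Dirac equation $\{\gamma^\pm,S_3\}=0$, and Eq.~(\ref{Apm}) gives $E^2=M^2+p_z^2+2bN$ at once.

The denominator in (\ref{mu}) and most of the dependence on the momentum can be removed by a complex Lorentz transformation. Introduce
\begin{equation}
\varepsilon^2=E^2-p_z^2,\qquad m^2=\varepsilon^2-k^2,\qquad u=b\varepsilon,
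\label{vars}
\end{equation}
and define $\zeta$, $\eta$, $\theta$ by
$$E=\varepsilon\cosh\zeta,\quad p_z=\varepsilon\sinh\zeta,\quad \varepsilon=m\cosh\eta,\quad k=m\sinh\eta,\quad e^\theta=\coth(\eta/2).$$
Let $U_\pm=e^{\zeta K_3}e^{\eta K_1}e^{\pm\theta S_3}$, and consider the map $X\to U_\pm^{-1}XU_\pm$.

By (\ref{comm}), the two boosts turn $\Gamma^\nu p_\nu$ into $m\Gamma^0$. They turn the component $T^{12}$ of any antisymmetric tensor operator into $\cosh\eta\,T^{12}+\sinh\eta\,T^{02}$, and they turn $\Gamma^\pm/k$ into
$$\frac1m\left[\Gamma^0+\tfrac12\left(e^{\theta}\Gamma^\pm+e^{-\theta}\Gamma^\mp\right)\right].$$
The last factor of $U_\pm$ multiplies $\Gamma^\pm$ by $e^{-\theta}$ and $\Gamma^\mp$ by $e^{\theta}$. It replaces $T^{02}$ with $\cosh\theta\,T^{02}\pm i\sinh\theta\,T^{01}$. Since $\cosh\theta=\coth\eta$ and $\sinh\theta=1/\sinh\eta$, the total result is
$$\frac{\Gamma^\pm}{k}\to\frac{\Gamma^0+\Gamma^1}{m},\qquad T^{12}\to\cosh\eta\,(T^{12}+T^{02})\pm iT^{01}.$$
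Consequently,
\begin{equation}
U_\pm^{-1}A_\pm U_\pm=A(m,u,\pm b),
\label{equiv}
\end{equation}
where
\begin{equation}
A(m,u,b)=m\Gamma^0-R+\frac um\left(\Omega^{12}+\Omega^{02}\right)+ib\,\Omega^{01},
\qquad
\Omega^{\nu\rho}=\Lambda^{\nu\rho}-\frac{\{\Gamma^0+\Gamma^1,L^{\nu\rho}\}}{2m}.
\label{rest}
\end{equation}
These identities hold for complex values of the parameters as well, provided $m$, $\varepsilon$ and $k$ are nonzero.

Thus the Landau levels with $N>0$ are described by a single rest-frame operator, linear in $u$ and $b$, in which $N$ and $p_z$ do not appear separately. This is the source of the uniformity in energy of the estimates below. Their small parameter is
\begin{equation}
\delta=\frac{b\,\varepsilon_0}{M^3},\qquad \varepsilon_0=\sqrt{M^2+2bN}.
\label{delta}
\end{equation}
It is the magnetic field in the rest frame of the particle, in units of $M^2/q$. Note that $b/M^2\leq\delta$.

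\begin{center}
{\large \bf 3. The gyromagnetic constant for arbitrary rest spin}
\end{center}

For an operator $O$, define the operator $\langle O\rangle$ in $V$ by $(\chi',\Gamma^0\langle O\rangle\chi)=(\chi',O\chi)$ for all $\chi,\chi'\in V$. By the Wigner--Eckart theorem, there is a real number $g$ such that
\begin{equation}
\left\langle 2M\Lambda^{12}+\Gamma^2L^{01}-\Gamma^1L^{02}\right\rangle=g\,S_3 .
\label{g}
\end{equation}
We put $a=g/2-1$. Let us show that, near the point $(M,0,0)$, the null vectors of $A(m,u,b)$ correspond one-to-one to those of an analytic $(2s+1)\times(2s+1)$ matrix
\begin{equation}
W(m,u,b)=m-M+\frac{a\,u}{M^2}S_3+O\left(|m-M|^2+|u|^2+|b|^2\right).
\label{W}
\end{equation}

Write $A_0=M\Gamma^0-R$. Define the bounded projector $Q$ onto $V$ by $(\chi',\Gamma^0Q\varphi)=(\Gamma^0\chi',\varphi)$ for all $\chi'\in V$. On ${\cal H}\oplus V$ consider the operator
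$$(\varphi,\chi_1)\mapsto\left(D[A(m,u,b)\varphi-\Gamma^0\chi_1],\;Q\varphi\right).$$
It is analytic in the parameters and differs from an invertible operator by a compact one. At $(M,0,0)$ it is injective. Indeed, pairing $A_0\varphi=\Gamma^0\chi_1$ with $V$ gives $\chi_1=0$ by condition (3), and then $\varphi\in V$ and $\varphi=Q\varphi=0$. By the Fredholm alternative the operator is invertible at this point, and hence it has an analytic inverse nearby.

So there are unique analytic operators $\Phi:V\to{\cal H}$ and $W:V\to V$ with
\begin{equation}
A\Phi\chi=\Gamma^0W\chi,\qquad Q\Phi\chi=\chi\qquad(\chi\in V),
\label{border}
\end{equation}
and $\ker A=\Phi\ker W$. At $(M,0,0)$ we have $\Phi=1$ and $W=0$. By (\ref{decay}), $\Phi\chi\in{\cal F}$ with uniform bounds. Pairing (\ref{border}) with $V$ shows that $W=\langle A-A_0\rangle$ up to terms of second order.

The space $V$ has definite parity, so only $P$-even operators contribute to $\langle A-A_0\rangle$. At $m=M$ this leaves
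$$\langle\Omega^{12}+\Omega^{02}\rangle=\langle\Lambda^{12}\rangle-\frac{S_3+\langle\Gamma^1L^{02}\rangle}{M},
\qquad
\langle\Omega^{01}\rangle=-\frac{\langle\{\Gamma^1,L^{01}\}\rangle}{2M}.$$
The operators $K_i$ commute with $R$, and $[K_i,\Gamma^0]=-\Gamma^i$. Therefore
\begin{equation}
\langle K_i\Gamma^j+\Gamma^iK_j\rangle=-\frac1M\left\langle[K_iK_j,A_0]\right\rangle=0.
\label{sumrule}
\end{equation}
For $i=j=1$ this gives $\langle\Omega^{01}\rangle=0$. For $i=1$, $j=2$ it gives $\langle\Gamma^1L^{02}\rangle=-\langle\Gamma^2L^{01}\rangle$, so that $\langle\Omega^{12}+\Omega^{02}\rangle=aS_3/M$. Formula (\ref{W}) is proved.

A diagonal matrix plus a remainder can be singular only if one of its diagonal entries does not exceed the norm of the remainder. Hence, for small $\delta$, every level with $m$ near $M$ has $m=M-a\lambda u/M^2+O(M\delta^2)$ for some $\lambda\in\{-s,\ldots,s\}$. For $p_z=0$ and fixed $N=n+1/2-\lambda$ this means
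$$E=M+\frac bM\left(n+\frac12\right)-\frac{gb}{2M}\lambda+O(b^2).$$
So the number $g$ in (\ref{g}) is the gyromagnetic constant.

Let us compare it with Ref.~\cite{slad}, where $s=1/2$ and $\Lambda^{\nu\rho}=0$. For unit charge, formula (11) of that paper expresses the moment in magnetons as the value of $-4i\langle I^{03}\Gamma^1I^{23}\rangle$ at $S_3=1/2$. Relations (\ref{g}), (\ref{sumrule}) and rotational covariance give $\langle\Gamma^1L^{03}\rangle=gS_2/2$. Therefore
$$-4i\langle I^{03}\Gamma^1I^{23}\rangle=2ig\,S_2S_1=g\,S_3 .$$
The moment found in Ref.~\cite{slad} is thus the first-order term of the present construction, for spin 1/2 and minimal interaction.

\begin{center}
{\large \bf 4. The general law for the energy levels of a particle with rest spin 1/2}
\end{center}

From now on $s=1/2$, and we use units in which $M=1$. Unless stated otherwise, the constants in the estimates depend only on the theory, and not on $b$, $N$ or $p_z$.

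Let us show that there exist a number $\delta_0>0$ and a function $h(u,b^2)$, analytic near the origin and real for real arguments, with the following property. For every integer $N\geq1$, every real $p_z$ and $\delta<\delta_0$, Eq.~(\ref{landau}) has exactly two independent normalizable solutions $\Psi_\sigma$, $\sigma=\pm1$, with ${\rm Re}\,\varepsilon>0$ and $m$ in a fixed neighbourhood of 1. Their energies are real and are determined by
\begin{equation}
E^2-p_z^2=\varepsilon^2=2bN+h^2(\sigma b\varepsilon,\,b^2),
\qquad h(u,b^2)=1-\frac a2u+O(u^2+b^2).
\label{law}
\end{equation}

Let $\chi_\sigma\in V$ have $S_3=\sigma/2$, and let $P_j=Pe^{i\pi S_j}$ be the reflection of the $j$th axis. The operator $P_3$ commutes with $A(m,u,b)$ and $Q$, and has different eigenvalues on $\chi_+$ and $\chi_-$. By the uniqueness in (\ref{border}), $W$ is diagonal in this basis, with entries $W_\sigma$. The operator $P_2$ exchanges the directions of $\chi_+$ and $\chi_-$ and turns $A(m,u,b)$ into $A(m,-u,b)$. Hence $W_\sigma(m,u,b)=W_+(m,\sigma u,b)$. By (\ref{W}) and the implicit function theorem, $W_\sigma$ has a single zero near $m=1$. It is $m=H(\sigma u,b)$, where $H$ is analytic and $H=1-au/2+O(|u|^2+|b|^2)$.

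We now prove that $H$ is even in $b$. The operators (\ref{Aexpl}) make sense for any complex non-integer $N=k^2/2b$. For such $N$, let $w$ multiply $\varphi^\lambda$ by the number $w_\lambda$, where
$$w_{1/2}=1,\qquad \frac{w_{\lambda+1}}{w_\lambda}=\frac{N}{N+\lambda+1/2}.$$
Comparing the coefficients of $\Gamma^+$ and of $\Gamma^-$ in (\ref{Aexpl}), we find $wA_+=A_-w$. On ${\cal L}_l$ we have $|\lambda|=O(l+1)$, so $w$ and $w^{-1}$ grow at most as a power of $l!$. Both therefore preserve ${\cal F}$.

Take small real $u\neq0$ and $b>0$, and set $m=H(u,b)$, $\varepsilon=u/b$, $k^2=\varepsilon^2-m^2$, $p_z=0$. The number $N$ is non-integer on a nonempty open set of pairs $(u,b)$. On this set, by (\ref{equiv}), the invertible operator $U_-^{-1}wU_+$ maps the null vectors of $A(m,u,b)$ to those of $A(m,u,-b)$, and it commutes with $P_3$. So $H(u,b)=H(u,-b)$ on this set, and by analyticity everywhere near the origin. We may write $H(u,b)=h(u,b^2)$.

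Next, for real $u$ and $b$, the Hermitian conjugate of $A(m,u,b)$ is $A(m^*,u,-b)$. Evaluate
$$\left(\Phi(m^*,u,-b)\chi_\sigma,\;A(m,u,b)\,\Phi(m,u,b)\chi_\sigma\right)$$
by applying (\ref{border}) first on the right and then on the left. This gives $W_\sigma(m,u,b)=W_\sigma(m^*,u,-b)^*$. Therefore $H(u,b)^*=H(u,-b)=H(u,b)$, and $h$ is real.

Put $f=h^2$ and $\varepsilon=\varepsilon_0y$. The law (\ref{law}) becomes
$$y=\left\{1+\varepsilon_0^{-2}\left[f(\sigma\delta y,b^2)-1\right]\right\}^{1/2}.$$
Since $\varepsilon_0\geq1$ and $b\leq\delta$, the right-hand side is a contraction of the disc $|y-1|\leq1/2$ for small $\delta$, uniformly in $N$. It preserves real values. So there is one root $\varepsilon_\sigma$ in this disc, and it is real.

Any normalizable solution with ${\rm Re}\,\varepsilon>0$ and $m$ near 1 has $y$ in this disc. By Section 2 it gives a nonzero null vector of $A_-$, so it satisfies (\ref{law}). There are thus at most two independent solutions.

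Conversely, the vectors $\varphi_\sigma=U_+\Phi\chi_\sigma$, taken at $\varepsilon=\varepsilon_\sigma$, generate solutions (\ref{ansatz}). It remains to check that these do not vanish, that is, that $\varphi_\sigma$ has a component with $n\geq0$. We may take $p_z=0$, because $K_3$ commutes with $S_3$.

Choose ${\cal L}_l$ in which $\chi_\sigma$ has a nonzero component. For small $\delta$ the same is true of $\Phi\chi_\sigma$, and hence of $\varphi_\sigma$. If $N$ exceeds all the values of $|\lambda|$ on this ${\cal L}_l$, that component has $n\geq0$. For each of the finitely many remaining $N\geq1$ we have $\|D(A_+-A_0)\|=O(\sqrt b)$. The operator $DA_0$ is bounded below on the orthogonal complement of $V$, so $\varphi_\sigma/\|\varphi_\sigma\|$ lies within $O(\sqrt b)$ of $V$. On $V$ we have $n=N-1/2\pm1/2\geq0$, so $\Psi_\sigma\neq0$ here as well. Finally, $\Psi_+$ and $\Psi_-$ are independent, since they have different eigenvalues of $P_3$. The statement is proved.

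As an illustration, the known spectrum $\varepsilon_\sigma=\varepsilon_0-\sigma ab/2$ of the Dirac--Pauli equation \cite{tbz} has the form (\ref{law}) with $f=1-au-a^2b^2/4$.

\begin{center}
{\large \bf 5. The absence of further restrictions on the energy levels}
\end{center}

Let us show that, for every real polynomial $h(u,b^2)$ with $h(0,0)=1$, there is a finite-component theory with minimal interaction whose levels obey (\ref{law}) with this $h$.

Start with a Dirac spinor $\psi$ and the Hermitian scalar operator
$$Z=\left\{\gamma^\sigma\Pi_\sigma,\;-\frac q2F_{\nu\rho}L^{\nu\rho}\right\}=2b\,(E\gamma^0-p_z\gamma^3)S_3 .$$
It commutes with $\gamma^\nu\Pi_\nu$. Its eigenvalues are $\sigma b\varepsilon$, as is seen at $p_z=0$, where $\sigma=2\gamma^0S_3$. Also $(\gamma^\nu\Pi_\nu)^2=\varepsilon^2-2bN$. Therefore the covariant equation
\begin{equation}
O\psi\equiv\left[\gamma^\nu\Pi_\nu-h\left(Z,\tfrac12q^2F_{\nu\rho}F^{\nu\rho}\right)\right]\psi=0
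\label{model}
\end{equation}
has the required levels.

To bring it to the form (\ref{eq}), substitute $qF_{\nu\rho}=i[\Pi_\nu,\Pi_\rho]$. Then $O$ becomes a finite sum $\sum_{j\geq0}O^{\nu_1\ldots\nu_j}\Pi_{\nu_1}\cdots\Pi_{\nu_j}$ with constant matrix tensor operators. Introduce auxiliary fields $\psi_{\nu_1\ldots\nu_j}$ and $\vartheta^{\nu_1\ldots\nu_j}$, $j\geq1$, and the Lagrangian
\begin{equation}
{\rm Re}\sum_{j\geq0}\left(\psi,\,O^{\nu_1\ldots\nu_j}\psi_{\nu_1\ldots\nu_j}\right)
+{\rm Re}\sum_{j\geq1}\left(\vartheta^{\nu_1\ldots\nu_j},\,\psi_{\nu_1\ldots\nu_j}-\Pi_{\nu_1}\psi_{\nu_2\ldots\nu_j}\right),
\label{aux}
\end{equation}
where the field without indices is $\psi$. It is real, invariant and of first order in $\Pi_\nu$. It therefore yields an equation (\ref{eq}) with $\Lambda^{\nu\rho}=0$ that satisfies conditions (1) and (2).

Variation with respect to the auxiliary fields expresses all of them as polynomials in $\Pi_\nu$ applied to $\psi$. The remaining equation is $(O+O^\dagger)\psi=0$, which in a constant field is Eq.~(\ref{model}).

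For the free field, write the full set of components as $J(p)\psi$. Substitution in (\ref{aux}) gives $J^\dagger(\Gamma^\nu p_\nu-R)J=\gamma^\nu p_\nu-1$. Differentiating with respect to $p_0$ on the mass shell, we obtain $(J\psi,\Gamma^0J\psi)=(\psi,\gamma^0\psi)$. So condition (3) holds too, and the statement is proved.

The Taylor coefficients of $h$ can thus be prescribed freely to any finite order, and the law (\ref{law}) cannot be made more specific. The construction (\ref{aux}) also applies to any finite-component, parity-conserving, Hermitian equation that is polynomial in $\Pi_\nu$ and $F_{\nu\rho}$. All such non-minimal interactions are therefore covered by Sections 2--4, provided the free theory has a level satisfying condition (3).

\begin{center}
{\large \bf 6. On the accuracy of the Bargmann--Michel--Telegdi formula and of the proportionality between the moment and the spin}
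\end{center}

For a particle with $p_z=0$, the BMT formula predicts that the rest spin turns about the field, relative to the momentum, with the frequency $aqB/M$. A boost along the field multiplies this frequency by $\sqrt{1-v_z^2}=\varepsilon_0/E_0$, where $E_0^2=\varepsilon_0^2+p_z^2$. Let us show that the exact splitting $\omega=E_--E_+$ of the two levels of Section 4 is, in ordinary units of mass,
\begin{equation}
\omega=\frac{qB}{M}\sqrt{1-v_z^2}\;\left[\frac g2-1+O(\delta^2)\right],
\label{omega}
\end{equation}
uniformly in the energy. We then show that the mean spin does precess with the frequency $\omega$.

We return to $M=1$ and separate the parts of $f$ that are even and odd in $u$:
$$f=f_e(u^2,b^2)+u\,f_o(u^2,b^2),$$
$$f_e=1+cu^2+c'b^2+\ldots,\qquad f_o=-a+du^2+d'b^2+\ldots$$
The law (\ref{law}) gives $(\varepsilon_\sigma+\sigma ab/2)^2=\varepsilon_0^2+O(\delta^2)$, that is,
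\begin{equation}
\varepsilon_\sigma=\varepsilon_0-\frac{\sigma ab}{2}+O(\delta^2/\varepsilon_0).
\label{first}
\end{equation}
Subtract the two equations (\ref{law}) and divide by $\varepsilon_++\varepsilon_-$. The difference of the values of $f_e$ equals $b^2(\varepsilon_+^2-\varepsilon_-^2)[c+O(\delta^2)]$, so
$$(\varepsilon_+-\varepsilon_-)\left[1-cb^2+O(\delta^4)\right]
=b\left[-a+d\,b^2(\varepsilon_+^2-\varepsilon_+\varepsilon_-+\varepsilon_-^2)+d'b^2+O(\delta^4)\right].$$
By (\ref{first}), $\varepsilon_+^2-\varepsilon_+\varepsilon_-+\varepsilon_-^2=\varepsilon_0^2+O(\delta^2)$. Hence
\begin{equation}
\varepsilon_--\varepsilon_+=b\left[a-d\,\delta^2+(ac-d')\,b^2+O(\delta^4)\right].
\label{split}
\end{equation}
For $p_z=0$ this is $\omega$. The leading correction to the BMT frequency is thus fixed at all energies by two constants.

For any $p_z$ we have $\omega=(\varepsilon_--\varepsilon_+)(\varepsilon_++\varepsilon_-)/(E_++E_-)$. From (\ref{first}) we get $\varepsilon_++\varepsilon_-=2\varepsilon_0[1+O(b^2)]$ and $E_\sigma^2=E_0^2-\sigma a\delta+O(\delta^2)$. The latter gives $E_++E_-=2E_0[1+O(b^2)]$. Formula (\ref{omega}) follows.

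The order of the error in (\ref{omega}) cannot be improved. By Section 5 there is a minimally interacting theory with $h=1+u^3$. It has $g=2$ and $d=2$, so that $\omega=-2b\delta^2+O(b\delta^4)$ at $p_z=0$, whereas the BMT frequency is zero.

We turn to the mean values. Let $T^{\nu\rho}$ be an antisymmetric tensor operator that is a polynomial in $\Pi_\sigma$, with coefficients built polynomially from $\Gamma^\sigma$, $\Lambda^{\sigma\tau}$ and $L^{\sigma\tau}$. The spin operator $L^{\nu\rho}$ and the magnetic moment operator of Ref.~\cite{slad} are of this kind. Its components relative to the transverse momentum are
$$\hat T^{12}=T^{12},\qquad \hat T^{03}=T^{03},$$
$$\hat T^{\alpha1}=\frac{T^{\alpha1}\Pi^1+T^{\alpha2}\Pi^2}{k},\qquad
\hat T^{\alpha2}=\frac{T^{\alpha2}\Pi^1-T^{\alpha1}\Pi^2}{k}\qquad(\alpha=0,3).$$
They commute with $N$.

Fix $k>0$ and $p_z$, and let $b=k^2/2N$ be small. From here to the end of this section the constants may depend on $k$, $p_z$ and $T$, but not on $b$ or on the time $t$. Let $U_0$ be the product of the two boosts in $U_+$, taken for the free momentum $p=(E_0,k,0,p_z)$. Let us show that, with a suitable normalization of $\Psi_\sigma$, the mean values in the state
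$$\Psi(t)=\sum_\sigma C_\sigma e^{-iE_\sigma t}\Psi_\sigma,\qquad |C_+|^2+|C_-|^2=1,$$
satisfy, for all $t$,
\begin{equation}
\int\left(\Psi(t),\hat T^{\nu\rho}\Psi(t)\right)dx\,dy=\left(U_0\chi(t),\,T^{\nu\rho}(p)\,U_0\chi(t)\right)+O(b),
\label{mean}
\end{equation}
where $\chi(t)=C_+e^{i\omega t/2}\chi_++C_-e^{-i\omega t/2}\chi_-$.

Three estimates are needed. First, the vector $\Phi\chi_\sigma$ is analytic in the parameters and is uniformly bounded in each norm $\sup_l(l!)^\kappa\|\varphi_l\|$. By the Cauchy inequalities, $\Phi\chi_\sigma=\chi_\sigma+O(b)$ in all these norms. The parameters of $U_+$ differ from their free values by $O(b)$, and $e^{\theta S_3}\chi_\sigma=e^{\sigma\theta/2}\chi_\sigma$. After division by this last number we have $\varphi_\sigma=U_0\chi_\sigma+O(b)$ in the same norms.

Second, by (\ref{ladder}), on the vectors (\ref{ansatz}) the operators $\Pi_\pm$ act as shifts of $n$ with the coefficients $k+O(b(|\lambda|+1))$. So $\hat T^{\nu\rho}$ acts on $\varphi_\sigma$ as $T^{\nu\rho}(p)$ plus $b$ times an operator of power growth in $l$.

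Third, the integration over the transverse coordinates gives each component $\varphi^\lambda$ the weight $\|e_n\|^2=N^n/n!$, with $n=N-1/2+\lambda$. We divide all the weights by $\|e_N\|^2$. The ratio is a product of factors $N/(N+j)$ for $n>N$ and of factors $1-j/N$ for $n<N$. Therefore, also for $n<0$,
$$1-\frac{b}{k^2}\left(\lambda^2-\frac14\right)\leq\frac{\|e_n\|^2}{\|e_N\|^2}\leq1 .$$

Together these estimates show that each of the four matrix elements of $\hat T^{\nu\rho}$ between $\Psi_+$ and $\Psi_-$ differs from its free value by $O(b)$. The time enters only through the exact factors $e^{\pm i\omega t}$, which proves (\ref{mean}).

The first term on the right of (\ref{mean}) is the mean value for a free particle with momentum $p$ whose rest spin obeys $d{\bf s}/dt=\omega\,{\bf s}\times{\bf e}_3$. This is the BMT motion, with the frequency (\ref{omega}). The error of the amplitudes does not accumulate with time. The error of the phase, if the BMT frequency is used in place of $\omega$, is $O(\delta^2)$ per time $M/qB$.

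It also follows from (\ref{mean}) that every linear relation between the mean values that holds for a free particle holds in the field up to $O(b)$, at all times. This applies to the proportionality between the magnetic moment and spin tensors, established for states of definite momentum in Ref.~\cite{slad}, and gives the estimate sought there. It applies as well to Frenkel's rule $s^{\nu\rho}p_\rho=0$. There is no conflict with the violation of that rule for a Landau level found in Ref.~\cite{slad09}. In that example the rest frame is defined by the momentum averaged over the whole orbit, whereas here the axes turn with the momentum.

\begin{center}
{\large \bf 7. Remarks on polarization experiments}
\end{center}

For the proton, $M^2/e\approx1.5\times10^{16}$ T. For Lorentz factors up to 6 and fields up to 2 T, which is the scale of the recoil polarization experiments, we have $\delta<10^{-15}$ and $\delta^2<10^{-30}$. The number $\delta_0$ and the coefficients in (\ref{split}) depend on the theory. Within the range of that expansion, however, a change of the precession frequency by one per cent would require a dimensionless coefficient of order $10^{28}$. Unless a theory contains such numbers, assigning the proton a non-Dirac representation has no observable effect on its spin rotation in a homogeneous field, once $g$ has its measured value.

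The scope of this conclusion is as follows. It concerns a constant homogeneous magnetic field and the fields obtained from it by Lorentz transformations, with radiation neglected. It does not cover representations containing infinite-dimensional irreducible components, which were also admitted in Ref.~\cite{slad}. For those, the passage from (\ref{landau}) to (\ref{Aexpl}) remains an algebraic identity, but we have not proved the estimates. The questions raised in Ref.~\cite{slad} about the secondary scattering in the analyzer are independent of the spin rotation and are not addressed here.

\end{small}
\end{document}
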